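# A short proof of the classification of fronts with capillary hysteresis and dynamic capillarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitra, Köppl, Pop, van Duijn and Helmig classified the infiltration fronts of a two-phase flow model with play-type hysteresis and dynamic capillarity. We give a short, self-contained proof of their theorem. One energy identity, valid across the hysteresis strip, gives convergence in every parameter regime. One Riccati equation then decides whether the front oscillates finitely or infinitely often. We also show that, at the single critical value of the dynamic coefficient, the original statement is false for general $C^1$ pressure curves. We prove it there under a mild logarithmic condition whose constant is optimal.

## 1. The theorem

### Setting

We work in Scenario A of [1] and write $B=S_B$ and $T=S_T$ for the two end saturations. The data are as follows.

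- The infiltration and drainage pressures $p_i,p_d\in C^1((0,1])$ vanish at $1$. On $(0,1)$ they satisfy $p_i<p_d$ and $a_j:=-p_j'>0$ for $j\in\{i,d\}$.
- The mobility $h\in C^2([0,1])$ is positive on $(0,1)$.
- The flux $F\in C^2([0,1])$ satisfies $F'>0$ on $(0,1)$, $F''>0$ on $(0,S_o)$, and $F''<0$ on $(S_o,1)$.

For $0<B<S_o$ and $T>B$, put
$$
\sigma(S)=\frac{F(S)-F(B)}{S-B},\qquad c=\sigma(T),\qquad G(S)=\frac{F(S)-F(B)-c(S-B)}{h(S)}.
$$
Let $\tau>0$ be the dynamic coefficient and set $m=c\tau$. With a dot denoting $d/d\xi$, the travelling wave system is
$$
m\dot S=v(S,p):=(p_i(S)-p)_+-(p-p_d(S))_+,\qquad \dot p=G(S). \tag{1}
$$
The phase space $(0,1)\times\mathbb R$ consists of the regions
$$
H_i=\{p<p_i(S)\},\qquad H=\{p_i(S)\le p\le p_d(S)\},\qquad H_d=\{p>p_d(S)\}.
$$
The point $E_B=(B,p_i(B))$ is an equilibrium. So is every point of the vertical segment $\Sigma$ with endpoints $E_j=(T,p_j(T))$, $j\in\{i,d\}$.

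The range of $T$ in [1] is expressed through the equal-area pair $B<S_*<S^*<1$, defined by
$$
\sigma(S_*)=\sigma(S^*),\qquad \int_B^{S^*}G_*(S)\,dS=0,
$$
where $G_*$ is $G$ with $T=S_*$. The existence of this pair is part of the setting there [1, Remark 3.1], and we use only its defining equations. Finally, set
$$
\tau_j=\frac{a_j(T)^2}{4c\,G'(T)},\qquad j\in\{i,d\}.
$$

**Theorem 1.** *Let $B<T\le S_*$ and $\tau_i<\tau_d$. For each $\tau>0$, system (1) has exactly one nonconstant orbit tending to $E_B$ as $\xi\to-\infty$. It exists for all $\xi$ and approaches $\Sigma$ as $\xi\to+\infty$. In particular, $S(+\infty)=T$ and $\dot p(\pm\infty)=0$. There is $\tau_m\in(0,\tau_i]$ such that the following hold.*

*(a) If $\tau\le\tau_m$, the orbit stays in $H_i$ and tends to $E_i$, with $S$ increasing and $p$ decreasing. If $\tau_m<\tau\le\tau_i$, then $S$ overshoots $T$, and the orbit tends to $E_i$ or $E_d$ after finitely many turns around $\Sigma$.*

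*(b) If $\tau_i<\tau<\tau_d$, the orbit tends to $E_d$ after finitely many turns around $\Sigma$.*

*(c) If $\tau>\tau_d$, the orbit turns around $\Sigma$ infinitely often, and its $\omega$-limit set is $\Sigma$.*

This contains every assertion of [1, Theorem 3.1], except that [1] also claims (b) at $\tau=\tau_d$. At that value the outcome is not determined by the linearisation.

**Theorem 2.** *In the setting of Theorem 1, let $\tau=\tau_d$, and put*
$$
\kappa(S)=\Big(1-\frac{a_d(S)}{a_d(T)}\Big)\log^2(S-T),\qquad S>T.
$$

*(i) If $\limsup_{S\downarrow T}\kappa(S)<1/8$, the conclusion of (b) holds. This applies whenever $p_d'$ is Hölder continuous at $T$, and so to the van Genuchten and Brooks–Corey curves.*

*(ii) If $\liminf_{S\downarrow T}\kappa(S)>1/8$, the conclusion of (c) holds instead. This occurs for some $p_i,p_d$ satisfying all the hypotheses of [1].*

### The previous proof, and what is new

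The only earlier proof I know is the one in [1]. It first studies the initial arc of the orbit and the threshold $\tau_m$, in Propositions 3.2–3.6 and Corollary 3.1. That part imports the local solvability of a singular initial value problem, and a limit as $\tau\to\infty$, from [2, 3]. It then linearises at $E_i$ and $E_d$. For the classification itself it refers, omitting the details, to the arguments of Mitra and van Duijn for unsaturated flow [2, Theorem 2.1, Lemmas 2.1 and 2.2]. As described in [1, §3.3], this line of work [2–4] controls returning orbits by applying the divergence theorem to regions bounded by arcs of orbits.

The main simplification here is that the energy $v^2/(2m)+\int G$ is a single $C^1$ Lyapunov function on the whole phase space. It does not change while the orbit crosses the hysteresis strip. Thus confinement and convergence follow at once for all $\tau$, and counting turns becomes a scalar problem. The proof needs no divergence argument, comparison of successive turns, invariant manifold or linearisation theorem, or limit $\tau\to\infty$. It uses no lemma from [1–5], only basic existence and uniqueness theory for ODEs and the invariance of $\omega$-limit sets [8]. Theorem 2 also appears to be new for this model.

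The individual tools are classical. Energy arguments for fronts occur, for example, in [6], and the limit-set argument is LaSalle's [7]. On the initial arc, the energy bound and equation (4) below already appear in [1]. So does estimate (5), which is deduced there from a separate monotonicity result. Our barrier for small $\tau$ is a form of the straight-line barrier in [1, 5]. Theorem 2 uses the Riccati argument behind Kneser's oscillation test [8, Ch. XI]. For logarithmic perturbations of nodes see [9, Ch. 15], and for related criteria for Liénard systems see [10, 11].

## 2. Proof of Theorem 1

Define
$$
V(S)=\int_B^S G(s)\,ds,\qquad k(S)=\frac{G(S)}{S-T},\qquad k(T)=G'(T).
$$
The function $k$ is continuous. The hypothesis $T\le S_*$ is needed only for the two facts
$$
k>0\ \text{ on }(B,S^*),\qquad V(S^*)\ge0. \tag{2}
$$
To check them, note that $((S-B)^2\sigma')'=(S-B)F''$. So $(S-B)^2\sigma'$ starts from zero, strictly increases, and then strictly decreases. By Rolle's theorem, its only zero in $(B,1)$ lies in $(S_*,S^*)$. Hence $\sigma'>0$ on $(B,S_*]$, and $\sigma>\sigma(S_*)$ on $(S_*,S^*)$. Since $G=(S-B)(\sigma(S)-\sigma(T))/h$, we get $k>0$ and $G\ge G_*$ on $(B,S^*)$. This proves (2).

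The vector field in (1) is locally Lipschitz, so a nonconstant solution never meets an equilibrium. In $H_j$ we have $v=p_j(S)-p$, and (1) becomes the damped oscillator
$$
m\ddot S+a_j(S)\dot S+G(S)=0. \tag{3}
$$

### Step 1. The orbit

Suppose a nonconstant solution tends to $E_B$ as $\xi\to-\infty$. For very negative $\xi$ we have $S<T$ and $p<p_d(S)$, hence $\dot S\ge0$. Also $S>B$ there, since otherwise the solution would be constant on a half-line. The function $p_i(S)-p$ tends to zero at $-\infty$ and has derivative $-G(S)>0$ wherever it is nonpositive. It is therefore positive.

So the solution starts in $H_i$. As a function of $S$, the quantity $z=v^2$ solves
$$
\frac{dz}{dS}=-2a_i\sqrt{z_+}-2mG,\qquad z(B)=0. \tag{4}
$$

The right side of (4) is continuous and sublinear in $z$, so Peano's theorem gives a solution on $[B,T]$. Every solution is positive on $(B,T)$, because $dz/dS>0$ there wherever $z\le0$.

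Let $z_m,z_n$ be solutions for parameters $m\le n$. Their difference satisfies
$$
\frac{d}{dS}(z_n-z_m)=-2a_i\big(\sqrt{z_n}-\sqrt{z_m}\big)+2(n-m)|G|.
$$
The right side is positive wherever $z_n<z_m$, so $z_n\ge z_m$. The first term is then nonpositive, and integration gives
$$
0\le z_n-z_m\le2(n-m)|V|\qquad\text{on }[B,T]. \tag{5}
$$
Taking $n=m$ proves uniqueness of $z_m$, and hence of the orbit.

For existence, solve $m\dot S=\sqrt{z_m(S)}$ in $(B,T)$ and set $p=p_i(S)-\sqrt{z_m(S)}$. This solves (1). Its left endpoint is the equilibrium $E_B$, which is therefore approached as $\xi\to-\infty$. At the right endpoint there are two cases.

- If $z_m(T)=0$, the endpoint is the equilibrium $E_i$. The orbit stays in $H_i$ forever, with $\dot S>0$ and $\dot p<0$.
- If $z_m(T)>0$, the orbit crosses $S=T$ with $\dot S>0$, so $S$ overshoots.

### Step 2. The energy gives convergence

Let
$$
W(S,p)=\frac{v(S,p)^2}{2m}+V(S).
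$$
Although $v$ has corners, $v^2$ is $C^1$, with zero gradient on $H$. By (1) and (3),
$$
\dot W=-a_j(S)\dot S^2\ \text{ in }H_j,\qquad \dot W=0\ \text{ in }H. \tag{6}
$$
The orbit has $W(-\infty)=0$ and starts in $H_i$. So, from any fixed point of the initial arc onwards, $W\le-\delta$ for some $\delta>0$. Since $V(B)=0\le V(S^*)$, the compact set
$$
\{B\le S\le S^*,\ W\le-\delta\}
$$
meets neither of the lines $S=B$ and $S=S^*$. The orbit cannot leave this set, so it exists for all $\xi$.

Its $\omega$-limit set is compact and invariant, and $W$ is constant on it. By (6), any solution in this set has $\dot S\equiv0$. Then $\dot p=G(S)$ is constant, and it must be zero because $p$ is bounded. By (2), $S=T$. Also $v=m\dot S=0$. Thus the $\omega$-limit set lies in $\Sigma$, and
$$
S\to T,\qquad v\to0,\qquad \dot p\to0\qquad(\xi\to+\infty). \tag{7}
$$

### Step 3. The Riccati equation counts the turns

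When the orbit meets a curve $p=p_j(S)$, we have $\dot S=0$. Also $S\ne T$, since the orbit avoids $\Sigma$. Hence the derivative of $p-p_j(S)$ is $G(S)$, which is nonzero and has the sign of $S-T$.

It follows that the crossing times have no finite accumulation point. The orbit can leave $H_i$ only with $S>T$, and $H_d$ only with $S<T$. It then crosses $H$ vertically, at constant nonzero speed, and enters the other region.

Call a maximal $\xi$-interval spent in $H_i$ or $H_d$ a *visit*. Visits alternate between the two regions. During a visit $S$ is strictly monotone and initially moves towards $T$. **A visit can end only after $S$ has passed $T$.** Each completed visit, with the vertical passage that follows it, is a half-turn around $\Sigma$. So either the orbit turns infinitely often, or some visit to a region $H_j$ never ends. In the latter case $p=p_j(S)-v$, and the orbit tends to $E_j$ by (7).

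During a visit to $H_j$, while $S\ne T$, put $q=-\dot S/(S-T)$. Equation (3) becomes
$$
m\dot q=P_j(S,q):=mq^2-a_j(S)q+k(S). \tag{8}
$$
The quadratic $P_j(T,\cdot)$ has discriminant $a_j(T)^2(1-\tau/\tau_j)$. We draw two consequences.

**(I)** *If $\tau>\tau_j$, every visit to $H_j$ ends.*

Otherwise $S\to T$ strictly monotonically, so $q$ is defined for all large $\xi$. The discriminant is negative, so $P_j(S,q)\ge\varepsilon(1+q^2)$ for some $\varepsilon>0$, all $q$, and all $S$ near $T$. Then $\frac{d}{d\xi}\arctan q\ge\varepsilon/m$ for all large $\xi$, which is impossible.

**(II)** *Suppose a visit to $H_j$ starts with $q<\lambda$, where $\lambda>0$ and $P_j(S,\lambda)<0$ for all $S$ between the starting saturation and $T$. Then $S$ never reaches $T$ during this visit, so the visit never ends.*

Indeed, by (8), $q$ cannot reach $\lambda$ while $S\ne T$. Hence $\frac{d}{d\xi}\log|S-T|=-q>-\lambda$, and $|S-T|$ cannot vanish at finite $\xi$.

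### Step 4. Conclusion

*Let $\tau>\tau_d$.* By (I), every visit to either region ends, so there are infinitely many turns. The vertical passages converge to $\Sigma$ by (7), so the $\omega$-limit set is all of $\Sigma$. This proves (c).

*Let $\tau<\tau_d$.* For $\lambda=a_d(T)/(2m)$ we have $P_d(S,\lambda)<0$ near $S=T$. Every visit to $H_d$ starts with $q=0$. By (7) and (II), any such visit that starts late enough never ends. So there are finitely many turns, and the orbit tends to $E_i$ or $E_d$. If also $\tau>\tau_i$, then (I) forces the last visit to be to $H_d$. This proves (b), and the finiteness and convergence in (a).

*It remains to find $\tau_m$.* By (5), $z_m(T)$ is continuous and nondecreasing in $m=c\tau$. It is positive for $\tau>\tau_i$, by (I). To see that it vanishes for small $m$, fix $\lambda>\max_{[B,T]}k/a_i$. For small $m$ we have $P_i(S,\lambda)<0$ on $[B,T]$. Since $q(-\infty)=0$, (II) applies to the first visit and gives $z_m(T)=0$. Therefore
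$$
\{\tau>0:\ z_{c\tau}(T)=0\}=(0,\tau_m]\qquad\text{for some }\tau_m\in(0,\tau_i].
$$
The two cases at the end of Step 1 now complete the proof of (a). ∎

## 3. The critical value: proof of Theorem 2

Steps 1–3 hold for every $\tau$. At $\tau=\tau_d>\tau_i$, every visit to $H_i$ ends, so only the visits to $H_d$ need attention. Put
$$
\lambda=\frac{a_d(T)}{2m},\qquad y=\frac q\lambda,\qquad L=-\log(S-T).
$$
Now $k(T)=m\lambda^2$, and $k(S)=k(T)+O(S-T)$ because $G$ is $C^2$. During a visit to $H_d$, while $S>T$, we have $y>0$, and (8) reads
$$
\frac{\dot y}{\lambda}=(1-y)^2+\frac{2\kappa(S)\,y}{L^2}+O(e^{-L}),\qquad \frac{\dot L}{\lambda}=y. \tag{9}
$$
The error term depends only on $S$.

**(i)** Choose $\mu<1/4$ with $2\kappa\le\mu$ near $T$, and let $b=1-1/(2L)$. At a point where $y=b$ and $L$ is large, (9) gives
$$
\frac{\dot y-\dot b}{\lambda}\le\frac1{4L^2}+\frac{\mu b}{L^2}-\frac b{2L^2}+O(e^{-L})=\frac{\mu-\frac14+o(1)}{L^2}<0.
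$$
A sufficiently late visit to $H_d$ starts with $y=0$ and $L$ large, and $L$ then increases. So it keeps $y<b<1$, that is, $q<\lambda$. As in (II), it never ends. Hence there are finitely many turns, and the limit is $E_d$. If $p_d'$ is Hölder continuous at $T$, then $\kappa\to0$, so this case applies.

**(ii)** Suppose a visit to $H_d$ never ends. Then $S\downarrow T$ and $L\to\infty$. For large $\xi$, (9) gives $\dot y\ge\lambda/8$ wherever $y\le1/2$, so eventually $y\ge1/2$. The error term can then be absorbed: for some $\mu>1/4$ and all large $\xi$,
$$
\dot y/\lambda\ge(1-y)^2+\mu y/L^2.
$$
This forces $y\le1$, since otherwise $y$ would blow up at finite $\xi$. Dividing by $\dot L/\lambda=y\le1$ gives $dy/dL\ge(1-y)^2+\mu/L^2$. The nonnegative function $w=L(1-y)$ therefore satisfies
$$
\frac{dw}{d\log L}\le w-w^2-\mu\le\tfrac14-\mu<0.
$$
This is impossible as $L\to\infty$. So every visit ends, and the conclusion of (c) follows as in Step 4.

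For an example, take any admissible $F,h,B,T$, and set
$$
p_i(S)=1-S,\qquad p_d(S)=\int_S^1a_d(s)\,ds,\qquad a_d(s)=2-\frac1{1+\big|\log|s-T|\big|},
$$
with $a_d(T)=2$. The function $a_d$ is continuous and satisfies $1<a_d\le2$ on $[0,1]$. So both pressures are $C^1$, have negative derivative, and vanish at $1$, and $p_i<p_d$ on $(0,1)$. Moreover $\tau_d=4\tau_i$. All hypotheses of [1, Theorem 3.1] hold, but
$$
\kappa=\frac{L^2}{2(1+L)}\to\infty.
$$
At $\tau=\tau_d$ the orbit therefore turns infinitely often, and $p$ has no limit. ∎
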